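\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\textsf{The configuration space of an unrestricted robotic arm in a tunnel.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a robotic arm of length $n$ in a tunnel of width $m$ whose links may face in all four directions. Ardila, Bastidas, Ceballos, and Guo proved that the configuration space is $\mathrm{CAT}(0)$ when no link may face left, and conjectured that this restriction is unnecessary. We prove that the unrestricted space is $\mathrm{CAT}(0)$ if and only if $m\le 7$ or $n\le 14$. In all other cases it is homotopy equivalent to a wedge of exponentially many circles. We also show how to move the arm optimally in polynomial time, for every fixed width.
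\end{abstract}

\section{\textsf{Introduction}}

Our robotic arm is a self-avoiding lattice path with $n$ unit links. It starts at the origin and stays in the tunnel $T_m=\Z_{\ge0}\times\{0,\dots,m\}$. Each link faces right, left, up, or down, so a position is a word in the letters $r,l,u,d$. Two moves are allowed, provided the result is again a position:

\smallskip
\noindent $\bullet$ \emph{Corner switch:} exchange two adjacent perpendicular letters of the word.

\noindent $\bullet$ \emph{End flip:} replace the last letter by a perpendicular one.
\smallskip

The positions reachable from the horizontal position $r^n$ are the vertices of a cubical complex $\U_{m,n}$, the \emph{configuration space} of the arm. Its cubes record moves that can be made simultaneously. Call a position \emph{restricted} if it has no left link. The main theorem of Ardila, Bastidas, Ceballos, and Guo \cite{ABCG} says that the restricted positions span a $\mathrm{CAT}(0)$ subcomplex. This property gives algorithms for moving the restricted arm optimally. In \cite[Section 8]{ABCG} they pose the following problem, and conjecture that the answer is always yes.

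\begin{problem}\label{prob}
Is the configuration space $\U_{m,n}$ of the unrestricted arm $\mathrm{CAT}(0)$?
\end{problem}

Our main result answers this question for all $m$ and $n$.

\begin{theorem}\label{th:main}
The space $\U_{m,n}$ is a $\mathrm{CAT}(0)$ cubical complex if and only if $m\le 7$ or $n\le 14$. If $m\ge 8$ and $n\ge 15$, it is homotopy equivalent to a wedge of at least $2^{\lfloor (n-15)/6\rfloor}$ circles.
\end{theorem}

Thus the conjecture holds up to width $7$ and fails in every larger width. Figure~\ref{fig:loop} shows the reason for the failure. The tip of the arm and a bump in the arm can both pass through a point $p$, but not at the same time. Letting them take turns produces a loop that cannot be contracted.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[gray!40] (0,0) grid (5,3);
\draw[very thick] (0,0)--(0,1)--(1,1)--(1,0)--(5,0)--(5,3)--(2,3)--(2,2);
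\draw[very thick,dotted] (1,2)--(3,2) (2,2)--(2,1);
\fill (0,0) circle (4pt);
\draw[fill=white] (2,1) circle (3pt) node[below] {$p$};
\begin{scope}[xshift=8cm]
\draw[gray!40] (0,0) grid (5,3);
\draw[very thick] (0,0)--(3,0)--(3,1)--(4,1)--(4,0)--(5,0)--(5,3)--(2,3)--(2,2);
\draw[very thick,dotted] (1,2)--(3,2) (2,2)--(2,1);
\fill (0,0) circle (4pt);
\draw[fill=white] (2,1) circle (3pt) node[below] {$p$};
\end{scope}
\end{tikzpicture}
\caption{Six positions on a non-contractible loop in $\U_{8,15}$; the last link is any one of the dotted segments. They use only four rows, but reaching them from $r^{15}$ requires width $8$.}
\label{fig:loop}
\end{figure}

Configuration spaces of this kind were introduced by Abrams and Ghrist \cite{AG}, who proved that the space of the arm with links $r,u$ in a quadrant is contractible. Ardila, Baker, and Yatchak \cite{ABY} treated the tunnel of width $1$, using the posets with inconsistent pairs of \cite{AOS}. Denniston, Muth, and Singh \cite{DMS} extended the theorem for restricted arms by replacing the cross-section of the tunnel with an arbitrary graph. To our knowledge, the best previous result on Problem~\ref{prob} is the positive answer for $m=2$ in \cite{ABCG1}.

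The paper is organized as follows. Section~\ref{sec:space} defines the configuration space in an arbitrary planar region. In Section~\ref{sec:classes} we first hold the tip fixed, and then glue the resulting spaces together. Cutting a configuration space into contractible pieces is also the method of \cite{AG} for the quadrant.

\begin{theorem}\label{th:graph}
Consider an arm in any subset of $\Z^2$.

\noindent (a) If both ends are pinned, every component of the configuration space is $\mathrm{CAT}(0)$.

\noindent (b) If only the base is pinned, the configuration space is homotopy equivalent to a graph.
\end{theorem}

In Section~\ref{sec:main} we show that any cycle in this graph forces a pattern like the one in Figure~\ref{fig:loop}. Counting the links in this pattern gives the thresholds of Theorem~\ref{th:main}. The same argument extends the theorem of \cite{ABCG} to tunnels with arbitrary obstacles (Corollary~\ref{cor:restricted}). It also settles the variant in which unreachable positions are included.

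\begin{theorem}\label{th:all}
The space of all positions of length $n$ in $T_m$, reachable or not, has only $\mathrm{CAT}(0)$ components if and only if $m\le 2$ or $n\le 14$.
\end{theorem}

Finally, Section~\ref{sec:algorithm} shows that optimal motion planning remains possible when the $\mathrm{CAT}(0)$ property fails.

\begin{theorem}\label{th:algorithm}
Given two positions in $\U_{m,n}$, one can find a motion between them with the fewest moves in time $c(m)\,n^{O(1)}$. Here $c(m)$ depends only on $m$, and the exponent is absolute.
\end{theorem}

\section{\textsf{The configuration space}}\label{sec:space}

Let $D\subseteq\Z^2$ contain the origin. A \emph{position} in $D$ is a sequence $P=(P_0,\dots,P_n)$ of distinct points of $D$, with $P_0=(0,0)$ and consecutive points at distance $1$. We call $P_k$ \emph{joint} $k$, and the segment from $P_{k-1}$ to $P_k$ \emph{link} $k$. A point is \emph{free} if it is not a joint.

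A move displaces a single joint $k\ge1$ diagonally to a free point, its \emph{target}. It is a corner switch if $k<n$ and an end flip if $k=n$. A \emph{motion} is a sequence of moves. Two moves available at $P$, at joints $j$ and $k$, are \emph{independent} if $|j-k|\ge2$ and their targets differ. Performing any subset of a set of pairwise independent moves gives a position.

\begin{definition}
The cubical complex $\X_n(D)$ has a vertex for each position in $D$. Each set of $s$ pairwise independent moves at a position spans a unit $s$-cube. The space $\U_{m,n}$ is the component of $\X_n(T_m)$ containing $r^n$.
\end{definition}

These moves are also used in polymer simulation, where they are well known not to connect all self-avoiding walks \cite{MS}. This is why we specify a component.

We use Gromov's criterion; see also \cite[Chapter II.5]{BH}.

\begin{theorem}\cite{Gr}\label{th:Gromov}
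A connected cubical complex is $\mathrm{CAT}(0)$ if and only if it is simply connected and the link of every vertex is a flag simplicial complex.
\end{theorem}

Independence is a pairwise condition, so all vertex links of $\X_n(D)$ are flag, as in \cite{AG}. This remains true if we allow only corner switches, or only restricted positions. In each case a component is $\mathrm{CAT}(0)$ exactly when it is simply connected.

\begin{remark}
In a tunnel, every $4$-cycle of moves bounds a square, so the loops we find are not due to missing squares. Indeed, a $4$-cycle moving only one joint would take the tip through all four neighbors of $P_{n-1}$, one of which is unavailable. So it moves two joints alternately. If these were joints $k$ and $k+1$, their four locations would be the corners of a unit square, and joint $k-1$ would have to occupy one of them. Hence the two moves are independent.
\end{remark}

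\section{\textsf{Corner classes and the homotopy type}}\label{sec:classes}

A \emph{corner class} is an equivalence class of positions under corner switches. We also regard it as a subcomplex, whose cubes are those spanned by corner switches. The corner classes are the components of the configuration spaces with both ends pinned.

A corner switch preserves the \emph{horizontal word}, formed by the letters $r,l$, and the \emph{vertical word}, formed by the letters $u,d$. So we can follow an individual link through a sequence of switches by its place in one of these words. A horizontal link keeps its $x$-coordinates, and a vertical link keeps its $y$-coordinates.

\subsection{\textsf{Monotone motions}}

Let $h_k(P)$ be the number of vertical links among the first $k$ links of $P$. Then $h_k-h_{k-1}\in\{0,1\}$. A move at joint $k$ changes $h_k$ by $\pm1$ and fixes every other $h_i$. A sequence of corner switches is \emph{monotone} if each $h_i$ is weakly increasing or weakly decreasing along it.

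\begin{lemma}\label{lem:pass}
Suppose that, in a monotone motion, one switch brings joint $k$ to a point $p$ and a later switch next moves it away. Suppose that a neighbor $q$ of $p$ is occupied throughout this period by a single joint other than $k\pm1$. Choose coordinates in which $p=(0,0)$, $q=(0,1)$, and joint $k-1$ has smaller first coordinate than joint $k+1$ at the arrival. Then joints $k-1$ and $k+1$ are at
\[
(-1,0),\ (0,-1)\ \text{ at one of the two switches,}\qquad (0,-1),\ (1,0)\ \text{ at the other.}
\]
\end{lemma}

\begin{proof}
While joint $k$ is at $p$, joints $k\pm1$ occupy two of the points $(-1,0),(0,-1),(1,0)$. They move diagonally, one at a time, so their order is preserved. At each of the two switches, links $k$ and $k+1$ are perpendicular, so the joints form one of the two displayed pairs. If it were the same pair both times, the two switches would change $h_k$ in opposite directions.
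\end{proof}

Fix a position $Q$ and let
\[
f(P)=\sum_{i=1}^n|h_i(P)-h_i(Q)|.
\]
Each corner switch changes $f$ by $\pm1$. Call it \emph{descending} if it decreases $f$. A sequence of descending switches is monotone.

\begin{proposition}\label{prop:descend}
Let $P$ be in the corner class of $Q$. Then some sequence of descending switches leads from $P$ to $Q$, and any two descending switches available at $P$ are independent.
\end{proposition}

\begin{proof}
Let $G$ be the set of positions from which descending switches lead to $Q$. We proceed in two steps.

\smallskip
\noindent\textsf{Step 1.} \emph{If a descending motion from $P$ to $Q$ begins at joint $k$, then its first switch is independent of any descending switch available at $P$ at a joint $j\ne k$.}

Suppose the switch at $j$ increases $h_j$; the other case follows by exchanging horizontal and vertical. Then at $P$ we have $(h_{j-1},h_j,h_{j+1})=(t,t,t+1)$ for some $t$, while $h_j(Q)\ge t+1$. Hence $h_{j-1}(Q)\ge t$ and $h_{j+1}(Q)\ge t+1$, so $h_{j\pm1}$ never decrease during the motion. They cannot increase while $h_j=t$. Therefore joints $j-1,j,j+1$ stay in place until the first move of joint $j$. That move does occur, and it takes joint $j$ to the target $p$ of the given switch. In particular $|j-k|\ge2$.

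Suppose the first switch also has target $p$. Then joint $k$ arrives at $p$ and leaves it while joints $j\pm1$ stay in place. These two joints are neighbors of $p$ in perpendicular directions. Apply Lemma~\ref{lem:pass}, with $q$ the one whose index is farther from $k$. The other one is then at $(-1,0)$ or $(1,0)$. But by the lemma, each of these two points is visited during this period by a joint that moves. This is a contradiction, so the targets differ.

\smallskip
\noindent\textsf{Step 2.} \emph{The set $G$ is closed under corner switches.}

Let $P\in G$, and let a switch take $P$ to $P'$. If it increases $f$, then clearly $P'\in G$. For descending switches we use induction on $f(P)$. Let $P\to P''$ begin a descending motion to $Q$, and assume $P''\neq P'$. By Step 1 the two switches are independent. Performing both gives a position that descends from $P''$, so it lies in $G$ by induction. It also descends from $P'$, so $P'\in G$.

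\smallskip
Thus $G$ is the whole corner class. Every descending switch now begins a descending motion to $Q$, so Step 1 gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:graph}(a)]
We use the standard Morse-theoretic argument for cubical complexes \cite{BB}. Delete the vertices $P\neq Q$ of the class in weakly decreasing order of $f$, together with the cubes containing them. When we reach $P$, the remaining cubes containing it are those spanned by descending switches at $P$. By Proposition~\ref{prop:descend}, they are faces of a single cube of positive dimension. That cube deformation retracts onto the union of its faces not containing $P$. Hence the class is contractible, and it is $\mathrm{CAT}(0)$ by Theorem~\ref{th:Gromov}.
\end{proof}

\subsection{\textsf{The graph of classes}}

An end flip is specified by the two locations $p,t$ of the tip and by the first $n-1$ links. These links form a position in $D\setminus\{p,t\}$.

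\begin{definition}
A \emph{wall} is the set of end flips obtained by fixing $\{p,t\}$ and letting the first $n-1$ links range over one corner class of $\X_{n-1}(D\setminus\{p,t\})$. All flips in a wall connect the same two corner classes of $\X_n(D)$. The \emph{graph of classes} $\Gamma$ is the multigraph with a vertex for each corner class and an edge for each wall.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{th:graph}(b)]
A cube not contained in a corner class is spanned by one end flip and some corner switches of the first $n-1$ links that avoid $p$ and $t$. The cubes belonging to one wall therefore form a product $C'\times[0,1]$, where $C'$ is the corresponding corner class of the shorter arm. So $\X_n(D)$ is obtained from the disjoint union of its corner classes by attaching one such product along its two ends for each wall. All the classes, including the $C'$, are contractible by part (a). Hence the natural map $\X_n(D)\to\Gamma$ is a homotopy equivalence \cite[Proposition 4G.1]{Ha}.
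\end{proof}

\begin{corollary}\label{cor:tree}
A component of $\X_n(D)$ is $\mathrm{CAT}(0)$ if and only if the corresponding component of $\Gamma$ is a tree. Equivalently, its Euler characteristic equals $1$.
\end{corollary}

\section{\textsf{Runs, hooks, and the proof of Theorem \ref{th:main}}}\label{sec:main}

From now on assume $D\subseteq\Z_{\ge0}\times\Z$. We add to each position a fixed \emph{link $0$}, facing right, from $(-1,0)$ to the origin. The extended path is still self-avoiding.

\subsection{\textsf{Orienting the walls}}

Cut the horizontal word, including link $0$, into maximal blocks of equal letters. Do the same for the vertical word. We call these blocks \emph{runs}, and we list them in the order in which their first links occur along the arm. For example, the runs of $urdrruul$ are $r^4,u,d,u^2,l$.

\begin{lemma}\label{lem:runs}
The list of runs is constant on each corner class.
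\end{lemma}

\begin{proof}
The runs themselves are preserved, so it suffices to show that a switch never exchanges the first links of two runs. Suppose it exchanges links $k$ and $k+1$. Link $k-1$ is parallel to one of them, and is immediately followed by it either before or after the switch. These two links must have the same direction, so the later one does not start a run.
\end{proof}

An end flip is a \emph{retraction} if the old last link belongs to the last run and the new last link does not start a run. A retraction transfers a link from the last run to an earlier one. So it increases the sequence of run lengths in lexicographic order.

\begin{lemma}\label{lem:orient}
Every end flip is a retraction in exactly one of its two directions.
\end{lemma}

\begin{proof}
The lexicographic order shows that there is at most one such direction. Let the flip connect $P$ and $P'$, named so that link $n-1$ is parallel to the last link of $P'$. That last link does not start a run. If the last link of $P$ starts a run, then $P\to P'$ is a retraction. Otherwise, the two last links extend the last horizontal run and the last vertical run of the common part of $P$ and $P'$. One of these is the last run, and the flip out of it is a retraction.
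\end{proof}

Orient each wall toward the class with the lexicographically larger sequence of run lengths. Its flips are retractions in that direction. Choosing a lexicographically smallest vertex on a cycle gives the following.

\begin{corollary}\label{cor:cycle}
Every cycle of $\Gamma$, including a pair of parallel edges, contains a class with two outgoing walls.
\end{corollary}

\subsection{\textsf{Classes with two outgoing walls}}

In the next proposition the coordinates may be translated, rotated, and reflected. We use east, west, north, and south for the new axes, and keep right, left, up, and down for the original ones.

\begin{proposition}\label{prop:pattern}
If a corner class has two outgoing walls, it contains a position $B$ with the following properties in suitable coordinates $(x,y)$.

\noindent (i) Four consecutive joints of $B$ are $(0,-1),(1,-1),(1,0),(2,0)$, in this order.

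\noindent (ii) Some earlier joint has $x=-2$.

\noindent (iii) The first north--south link $g$ after these four joints faces south.

\noindent (iv) The last link goes from $(0,1)$ to $(\pm1,1)$, and the last north--south link faces south.
\end{proposition}

\begin{proof}
Let $\nu$ be the direction of the last run, and $\sigma$ the direction of the last run perpendicular to it. Let $t$ be the tip, and put $q=t-\nu$ and $p=q+\sigma$. These data depend only on the class. Every retraction from the class turns the last link from direction $\nu$ to direction $\sigma$, moving the tip from $t$ to $p$.

Take retractions in two different walls, starting at $P$ and $Q$. By Proposition~\ref{prop:descend} there is a monotone motion from $P$ to $Q$. Since $h_{n-1}(P)=h_{n-1}(Q)$, joint $n-1$ stays at $q$ throughout. If $p$ stayed free, the two retractions would lie in the same wall. So some joint $k\le n-2$ arrives at $p$ and later leaves it. Moreover $k\ne n-2$, since otherwise link $n-1$ would have direction $-\sigma$, contrary to the definition of $\sigma$.

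Lemma~\ref{lem:pass} therefore applies, and we use its coordinates. Then $\sigma$ is south, and (iv) holds throughout the class. Consider the two moments in the lemma, with joint $k$ at $p$.

\smallskip
\noindent $\bullet$ At one of them, the arm enters $p$ by an east link $a$ and leaves by a south link $g$.

\noindent $\bullet$ At the other, it enters $p$ by a north link $b$ and leaves by an east link $c$.
\smallskip

\noindent Joint $k$ does not move in between, so the set of the first $k$ links is the same at both moments. Hence $g$ is the next north--south link after $b$, and $c$ is the next east--west link after $a$.

Let $A$ and $B$ be the positions on the other side of these two switches, so that $p$ is free in both. In $A$, the links $g,a$ trace $(-1,0),(-1,-1),(0,-1)$. The link just before $g$ cannot be $b$, which faces the opposite way, and it cannot come from $p$. So it is an east link starting at $x=-2$. It precedes $c$ in every position of the class, which will give (ii).

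In $B$, the links $c,b$ trace $(0,-1),(1,-1),(1,0)$. The link just after $b$ cannot be $g$ and cannot go to $p$, so it goes to $(2,0)$. This proves (i), (ii), and (iii).
\end{proof}

\begin{corollary}\label{cor:15}
If a corner class has two outgoing walls, then $n\ge15$. If $D=T_m$, then also $m\ge3$.
\end{corollary}

\begin{proof}
Let $M\ge2$ be the largest $x$-coordinate and $-L\le-1$ the smallest $y$-coordinate of $B$ from the joint $(2,0)$ onward. Along $B$, the coordinate $x$ takes the values $-2,M,0,\pm1$ in this order, and $y$ takes the values $-1,0,-L,2,1$ in this order. Therefore
\[
n\ \ge\ (2M+3)+(2L+4).
\]
If $M=2$, then after $(2,0)$ the arm must go to $(2,-1)$. It must then go to $(2,-2)$, because $(1,-1)$ is occupied. So $M+L\ge4$ in all cases, and $n\ge15$. Each coordinate takes at least four values on $B$, so $m\ge3$.
\end{proof}

\begin{corollary}\label{cor:restricted}
For every $D\subseteq\Z_{\ge0}\times\Z$, each component of the space of restricted positions in $D$ is $\mathrm{CAT}(0)$.
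\end{corollary}

\begin{proof}
This space is a union of corner classes and all the walls between them. So it is homotopy equivalent to an induced subgraph of $\Gamma$. The position $B$ has links in all four directions, so no restricted class has two outgoing walls. By Corollary~\ref{cor:cycle} the subgraph is a forest, and Theorem~\ref{th:Gromov} applies.
\end{proof}

In $T_m$ the restricted positions are connected. Indeed, the last vertical link can be switched to the end of the arm and flipped to the right, and repeating this leads to $r^n$. So Corollary~\ref{cor:restricted} contains the $\mathrm{CAT}(0)$ theorem of \cite{ABCG}.

\subsection{\textsf{Hooks}}

We now find an invariant that limits which positions can be reached. Suppose $P$ is not restricted, and let $e$ be its first left link. The link just before $e$ is vertical; let $R$ be its run. In the list of runs, $R$ comes immediately before the run of $e$.

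\begin{definition}
The \emph{hook} of $P$ consists of $R$ and all later runs. Let $\kappa(P)$ be its number of links. The \emph{stem} of $P$ is the list of runs before $R$, together with the direction of $R$.
\end{definition}

The hook contains every link from $e$ onward. It also contains the links of $R$ that precede $e$, wherever they lie along the arm.

\begin{lemma}\label{lem:hook}
A move between two positions that both have left links preserves the stem and $\kappa$. Every position of $\U_{m,n}$ with a left link has $\kappa\le m$.
\end{lemma}

\begin{proof}
For corner switches the first claim follows from Lemma~\ref{lem:runs}. In an end flip between two such positions, $e$ is not the last link of either. So the flip replaces one link of the hook by another, and leaves the stem unchanged.

A move from a position with a left link to a restricted position must flip $e$, which is then the last link. It turns $e$ into a link of $R$, producing a vertical run of length $\kappa$. Such a run fits in $T_m$ only if $\kappa\le m$. The second claim follows by considering a motion to $r^n$.
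\end{proof}

\begin{proposition}\label{prop:8}
The position $B$ of Proposition~\ref{prop:pattern} has $\kappa(B)\ge8$.
\end{proposition}

\begin{proof}
We use the coordinates of that proposition. From $g$ onward, $y$ takes the values $0,-1,2,1$, and $x$ goes from at least $2$ to $0$ and then to $\pm1$. This accounts for at least $5+3$ links. So we are done if $e$ equals or precedes $g$.

Assume that $e$ comes after $g$. Then $B$ has both a north link and a south link before its first left link. So the north--south axis is the vertical one, and (i) shows that east is right. Call the part of $B$ before $e$ the \emph{body}. It ends in a column $x=z\ge2$. It meets each column from the base to $z$ in an interval, and the intervals in consecutive columns share a height.

\smallskip
\noindent\textsf{Case 1.} \emph{$B$ visits column $z+1$.}

From $e$ onward, $x$ takes the values $z,\,z-1,\,z+1,\,0,\,\pm1$ in this order. This requires $z+5\ge7$ horizontal links. The hook also contains a link of $R$, so $\kappa\ge8$.

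\smallskip
\noindent\textsf{Case 2.} \emph{$B$ stays in the columns $x\le z$.}

Each joint after the body lies either north or south of the body's interval in its column. Consecutive joints lie on the same side, because consecutive intervals share a height. The joint $(0,1)$ comes after the body and lies on the north side, since the body contains $(0,-1)$. The endpoint of $e$ lies on the side toward which $R$ points. Hence $R$ faces north, and it comes after the run of $g$.

The hook has at least $z+1$ horizontal links. In the body, $g$ lies in a column $x\ge2$, and consecutive vertical runs are separated by a right link. There are two possibilities.

\smallskip
\noindent $\bullet$ $R$ is the next vertical run after that of $g$. Then $z\ge3$, and $R$ starts at $y\le-1$. From there the arm climbs to $y=2$ and then takes a step south. So $\kappa\ge4+4$.

\noindent $\bullet$ At least two vertical runs lie between them. Then $z\ge5$. The hook contains a link of $R$ and the last south link, so $\kappa\ge6+2$.
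\end{proof}

\subsection{\textsf{A family of loops}}

We now describe the loop of Figure~\ref{fig:loop}. Let $m\ge3$ and $n\ge15$. Let $W$ be a restricted position of length $n-15$ in $T_m$ that is either empty or ends with a right link on the floor. For $0\le i\le3$ and $s\in\{l,d,r\}$, put
\[
K_i=r^i\,urd\,r^{4-i},\qquad V_i(s)=W\,K_i\,u^3l^3d\,s .
\]
Place the origin at the end of $W$. The bump in $K_i$ occupies $(i,1)$ and $(i+1,1)$. The tip of $V_i(s)$ is at $(1,2)$, $(2,1)$, $(3,2)$ for $s=l,d,r$ respectively. Thus $V_i(l)$ and $V_i(r)$ are positions for every $i$, and so are $V_0(d)$ and $V_3(d)$.

\begin{lemma}\label{lem:loop}
The classes of $V_0(l),V_0(d),V_0(r),V_3(d)$ form a $4$-cycle in $\Gamma$. If $m\ge8$, they belong to $\U_{m,n}$.
\end{lemma}

\begin{proof}
The two switches $urdr\to urrd\to rurd$ advance the bump by one column. For $s=l$ and $s=r$ nothing obstructs them, so $V_0(s)$ and $V_3(s)$ lie in the same class. For $i=0$ and $i=3$ there are end flips from $V_i(l)$ to $V_i(d)$ and from $V_i(d)$ to $V_i(r)$.

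It remains to see that the four classes are distinct. Different values of $s$ give different tips. In the class of $V_0(d)$ the tip stays at $(2,1)$. The down link of the bump has its upper end at height $1$, so it never enters column $2$. A switch moves it by at most one column. It is in column $1$ in $V_0(d)$ and in column $4$ in $V_3(d)$, so these positions lie in different classes.

If $m\ge8$, then $WK_0u^8$ is a restricted position, so it lies in $\U_{m,n}$. For $j=8,\dots,4$, we pass from $u^jl^{8-j}$ to $u^{j-1}l^{9-j}$ by switching the last $u$ to the end and flipping it left. The joints involved stay in columns $0$ to $5$ and at height at least $3$, so nothing obstructs this. We finish with $u^3l^5\to u^3l^4d\to u^3l^3dl$, which reaches $V_0(l)$.
\end{proof}

\subsection{\textsf{Proof of the main theorem}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose $\U_{m,n}$ is not $\mathrm{CAT}(0)$. By Corollaries~\ref{cor:tree} and~\ref{cor:cycle}, it contains a class with two outgoing walls. Corollary~\ref{cor:15} gives $n\ge15$. Lemma~\ref{lem:hook} and Proposition~\ref{prop:8} give $m\ge\kappa(B)\ge8$.

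Conversely, let $m\ge8$ and $n\ge15$. Form $W$ by concatenating $\lfloor(n-15)/6\rfloor$ blocks, each equal to $urdrrr$ or $uurddr$, and pad it with right links to length $n-15$. Each choice gives a $4$-cycle by Lemma~\ref{lem:loop}. The vertical word of any class on the cycle determines the blocks, so these cycles are vertex-disjoint. By Theorem~\ref{th:graph}(b), the space $\U_{m,n}$ is homotopy equivalent to a connected graph with at least $2^{\lfloor(n-15)/6\rfloor}$ independent cycles. In particular it is not $\mathrm{CAT}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:all}]
If $m\le2$ or $n\le14$, then $\Gamma$ is a forest by Corollaries~\ref{cor:cycle} and~\ref{cor:15}. Otherwise it has a cycle by Lemma~\ref{lem:loop}. Now apply Corollary~\ref{cor:tree}.
\end{proof}

\section{\textsf{Shortest paths}}\label{sec:algorithm}

A motion traces a walk in $\Gamma$. By the proof of Theorem~\ref{th:graph}(b), two motions with the same endpoints and the same walk are homotopic. Our plan is to list the few walks that an optimal motion can trace, and to optimize within each homotopy class.

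Proposition~\ref{prop:descend} gives a polynomial-time test for whether $P$ and $Q$ lie in the same corner class: perform descending switches until none is available, and check whether $Q$ has been reached. When it succeeds, the test also gives a motion from $P$ to $Q$ with $f(P)\le n^2$ moves.

\begin{lemma}\label{lem:simple}
A shortest motion between two positions traces a simple path in $\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ lie in the same class. They are joined by a motion with $f(P)$ moves. Every move changes one $h_i$ by $1$, and $h_n(P)=h_n(Q)$. So any motion from $P$ to $Q$ that uses an end flip has more than $f(P)$ moves. Hence a shortest motion never returns to a class it has left.
\end{proof}

The next lemma is a standard form of curve shortening; compare \cite{AG}.

\begin{lemma}\label{lem:shorten}
Given a motion of length $N$, one can find a shortest motion homotopic to it, with the same endpoints, in time polynomial in $N$ and $n$.
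\end{lemma}

\begin{proof}
Lift the motion to the universal cover, which is $\mathrm{CAT}(0)$. We use two facts about $\mathrm{CAT}(0)$ cubical complexes \cite{Sa,Ch}. An edge path is shortest if and only if it crosses no hyperplane twice. The cubes meeting a hyperplane $H$ form a product $H\times[0,1]$, and each end of this product contains all shortest edge paths between its vertices.

We append the edges one at a time, keeping the path shortest. Suppose $e_1\cdots e_s$ is shortest but $e_1\cdots e_{s+1}$ is not. Then $e_{s+1}$ crosses the same hyperplane as some $e_i$. The path $e_{i+1}\cdots e_s$ lies in one end of its product, so it runs along a strip of squares from $e_i$ to $e_{s+1}$. We detect this strip by commuting the new move backward past independent moves until it cancels. Replacing $e_i\cdots e_{s+1}$ by the other side of the strip gives a path of length $s-1$, which is shortest. If no cancellation occurs, we keep $e_1\cdots e_{s+1}$.
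\end{proof}

\begin{lemma}\label{lem:list}
Given $P,Q$ in $\U_{m,n}$, one can compute in time $c(m)\,n^{O(1)}$ a list of motions from $P$ to $Q$ that trace all simple paths in $\Gamma$ between their classes.
\end{lemma}

\begin{proof}
We \emph{left-justify} a restricted position by switching its vertical links, in order, as far toward the base as possible. The result has its $i$th vertical run in column $i-1$, so it depends only on the length and the vertical word. Hence the restricted classes correspond to vertical words. They span a tree $\Gamma_0$, by Corollary~\ref{cor:restricted} and the remark after it. A retraction deletes the last letter of the vertical word. So the path between two vertices of $\Gamma_0$ is found by retracting both to the longest common prefix of their words. It has at most $2n$ edges.

Let $\Gamma_s$ be the set of classes of $\U_{m,n}$ with stem $s$. By the proof of Lemma~\ref{lem:hook}, every wall leaving $\Gamma_s$ ends at the same restricted class $C_s$. Its vertical word consists of the vertical runs of $s$, followed by $\kappa$ links in the direction of $R$. Therefore a simple path between the classes of $P$ and $Q$ uses only one known path in $\Gamma_0$ and the sets $\Gamma_s$ for the stems of $P$ and $Q$, when these exist.

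It remains to describe $\Gamma_s$ by a list whose size depends only on $m$. The stem determines the column $z$ in which $e$ starts. Put $z_0=\max(0,z-m)$. Since $\kappa\le m$, all joints from $e$ onward lie in columns $x\ge z_0$. So does the target of any end flip. Cut a position in $\Gamma_s$ at its first joint in column $z_0$, and write it as $P'P''$. Then $P''$ has at most $(m+1)^2+m$ links, because its part before $e$ lies in at most $m+1$ columns.

Left-justifying the restricted part $P'$ only moves joints within the columns $x<z_0$. So it changes neither the class of the position nor the wall of any end flip. Afterward, $P'$ is determined by $s$ and the length of $P''$: it has $z_0$ right links, and its vertical word is a prefix of that of $C_s$. By trying all words $P''$ of length at most $(m+1)^2+m$, we obtain representatives of all classes in $\Gamma_s$ and of all walls at these classes. Their number is bounded in terms of $m$. Repeated or unreachable candidates do no harm.

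Group these positions, the results of their end flips, and $P$ and $Q$ into corner classes using the test above. Then enumerate the simple paths, whose number is bounded in terms of $m$. Realize each one as a motion by joining consecutive end flips with descending switches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algorithm}]
By Lemma~\ref{lem:simple}, an optimal motion is homotopic to one of the motions listed in Lemma~\ref{lem:list}. Shorten each of them by Lemma~\ref{lem:shorten}, and output the shortest result.
\end{proof}

\section{\textsf{Future directions and open problems}}

\begin{itemize}
\item Theorem~\ref{th:main} only bounds the number of circles from below. The exact number is $1-\chi(\U_{m,n})$. What is its generating function for a fixed $m\ge8$?

\item Can an optimal motion be found in time polynomial in both $m$ and $n$? Does Theorem~\ref{th:algorithm} also hold in the cube metric, where a set of independent moves counts as one step?
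\end{itemize}

\end{document}
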